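# Thirty equal spheres and the Pontryagin sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douba, Lee, Marquis and Ruffoni realized the Pontryagin sphere as the limit set of a convex cocompact right-angled reflection group in $\mathbb H^4$, and of a 2-generated convex cocompact group in $\mathbb H^6$. Their first proof uses a decomposition of the 600-cell, and their second uses computer algebra. We prove both theorems by one short argument that can be checked by hand: invert in equal Euclidean spheres centred on an orbit of a rotation. The argument also gives a 2-generated example in $\mathbb H^4$, which is optimal both in dimension and in number of generators.

## 1. Introduction

### Previous results

The main theorems of Douba, Lee, Marquis and Ruffoni [DLMR1, Theorems 1.1 and 1.2] are the following.

**(I)** There is a convex cocompact right-angled reflection group in $\mathrm{Isom}(\mathbb H^4)$ whose limit set is homeomorphic to the Pontryagin sphere.

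**(II)** There is a 2-generated convex cocompact group in $\mathrm{Isom}(\mathbb H^6)$ whose limit set is homeomorphic to the Pontryagin sphere. It has a normal subgroup of index 21 that is a right-angled reflection group.

By Fischer's theorem, recalled below, the problem is to realize a right-angled Coxeter group with torus nerve as a convex cocompact reflection group in the required dimension.

For (I), they start from the right-angled hyperbolic 120-cell. They decompose the dual 600-cell into two solid tori and an interface, extract a full torus with 50 vertices, and use quasiconvexity of special subgroups. For (II), they find a $21\times21$ Gram matrix numerically, verify its signature by computer, and apply Vinberg's realization theorem. A second computer calculation identifies the walls with an orbit of a rotation.

A later general construction [DLMR2, Corollary 1.5] gives the Pontryagin sphere in $\mathbb H^7$, which implies neither (I) nor (II). Ma, Yoon and Zheng [MYZ] realize different spaces, the Pontryagin *surfaces* $\Pi_2,\dots,\Pi_8$, in $\mathbb H^5$, partly by cyclically symmetric constructions. I know of no other proof of (I) or (II).

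### The result

**Theorem.** *Let $(d,N)=(4,30)$ or $(6,21)$. There is a convex cocompact group $\Gamma<\mathrm{Isom}(\mathbb H^d)$, generated by one reflection and one rotation of order $N$, whose limit set is homeomorphic to the Pontryagin sphere. It has a normal subgroup $W$ of index $N$ that is a convex cocompact right-angled reflection group with $N$ walls and the same limit set.*

This contains (I) and (II). Two things are new.

- **The example in $\mathbb H^4$.** It has 30 walls instead of 50, and $\Gamma$ is 2-generated. As noted in [DLMR1], neither the dimension 4 nor the number of generators 2 can be lowered: the Pontryagin sphere does not embed in $S^2$, and a cyclic group has at most two limit points. In [DLMR1] these two bounds are attained by different groups.
- **The proof.** It treats both dimensions together. It needs no regular 4-polytope, ambient lattice, quasiconvexity, signature calculation, realization theorem or computer. These are replaced by one estimate on a sum of two or three cosines.

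The group in $\mathbb H^6$ is that of [DLMR1, §4.3], and the idea of permuting the walls by a single rotation is theirs. In that dimension only the verification is new.

### Background

We use three standard results, all of which [DLMR1] also uses. Recall that the *nerve* of a right-angled Coxeter group is the flag complex whose vertices are the generators and whose edges are the commuting pairs.

**Poincaré's theorem** [VS, Ch. 5, §1]. Let $P\subset\mathbb H^d$ be a finite-sided convex polyhedron, possibly of infinite volume, whose walls are pairwise orthogonal or disjoint. The reflections in the walls generate a discrete group with fundamental domain $P$. It is the right-angled Coxeter group in which two generators commute exactly when their walls are orthogonal.

**The Švarc–Milnor lemma** [BH, I.8.19 and III.H.3.9]. A convex cocompact group is word hyperbolic, and its Gromov boundary is homeomorphic to its limit set. Here *convex cocompact* means discrete and cocompact on the convex hull of the limit set.

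**Fischer's theorem** [F, Theorem 3.7]; see also [S, Theorem 2]. If the nerve of a word hyperbolic right-angled Coxeter group is a closed connected orientable surface of positive genus, then its Gromov boundary is the Pontryagin sphere.

Fischer's theorem concerns abstract groups and gives no action on $\mathbb H^d$. Everything else is proved below.

## 2. The configuration

Write $d=2n$, identify $\mathbb R^d$ with $\mathbb C^n$, and put $\zeta=e^{2\pi i/N}$. Define a rotation $\sigma$ of order $N$ and an integer $m$ as follows.

| $d$ | $N$ | $\sigma$ | $m$ |
|---|---|---|---|
| 4 | 30 | $\mathrm{diag}(\zeta^3,\zeta^5)$ | 11 |
| 6 | 21 | $\mathrm{diag}(\zeta,\zeta^4,\zeta^5)$ | 4 |

For $k\in\mathbb Z/N$, put
$$x_k=\sigma^k(1,\dots,1),\qquad f(k)=\langle x_0,x_k\rangle,$$
using the real Euclidean inner product. Then $f$ is even, and
$$|x_k|^2=n,\qquad |x_j-x_k|^2=2n-2f(j-k).\tag{1}$$
Finally, put
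$$c=f(1),\qquad S=\{\pm1,\pm m,\pm(m+1)\}\subset\mathbb Z/N.$$

**Lemma 1.** *We have $0<c<n$. Moreover, $f(k)=c$ for $k\in S$, and $f(k)<2c-n$ for $k\notin S\cup\{0\}$.*

*Proof.* Since $x_1\ne x_0$, (1) gives $c<n$.

*Case $d=4$.* Here $f(k)=\cos\frac{\pi k}{5}+\cos\frac{\pi k}{3}$. From $\cos\frac\pi5=\frac{\sqrt5+1}4$ and $\cos\frac{2\pi}5=\frac{\sqrt5-1}4$ we get
$$f(1)=f(11)=f(12)=\frac{3+\sqrt5}{4}>\frac54 .$$
Thus $2c-2>\frac12$, and it suffices to show $f(k)\le\frac12$ for the other nonzero $k$.

- If $k\equiv2,3,4\pmod 6$, the second cosine is at most $-\frac12$.
- If $k=\pm5,\pm7,\pm13$, the first cosine is negative and the second is $\frac12$.
- If $k=\pm6$, then $f(k)=1-\cos\frac\pi5<\frac12$.

These are all the cases.

*Case $d=6$.* Here $f(k)=\frac12\sum_{h\in S}\zeta^{hk}$. Since $5^2\equiv4$ and $5^3\equiv-1\pmod{21}$, the set $S$ is the multiplicative group generated by 5. Hence $f$ is constant on each of the nonzero orbits
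$$S,\qquad \{\pm2,\pm8,\pm10\},\qquad \{\pm3,\pm6,\pm9\},\qquad \{\pm7\}.$$
The primitive seventh roots of unity sum to $-1$, so $f(3)=-\frac12$. Also $f(7)=3\cos\frac{2\pi}3=-\frac32$. The identity $\sum_k f(k)=0$ now reads $3+6c+6f(2)-3-3=0$, so $f(2)=\frac12-c$. Finally,
$$c=\cos\tfrac{2\pi}{21}+\cos\tfrac{8\pi}{21}+\cos\tfrac{10\pi}{21}>\cos\tfrac{\pi}{10}+\cos\tfrac{2\pi}{5}>0.95+0.3=\tfrac54 .$$
Therefore $f(k)\le-\frac12<2c-3$ for $k\notin S\cup\{0\}$. ∎

Let $K$ be the flag complex with vertex set $\mathbb Z/N$ in which $j$ and $k$ are adjacent when $j-k\in S$.

**Lemma 2.** *$K$ is a torus.*

*Proof.* Triangulate $\mathbb R^2$ with vertex set $\mathbb Z^2$ and edge vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. The surjective homomorphism $p(a,b)=a+mb$ from $\mathbb Z^2$ to $\mathbb Z/N$ extends to a simplicial map $\mathbb R^2\to K$. It sends the six neighbours of the origin bijectively to $S$, in the cyclic order
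$$1,\quad m+1,\quad m,\quad -1,\quad -m-1,\quad -m.$$
Up to sign, the differences of nonconsecutive terms in this cycle are $2,6,7,8,10,13$ if $N=30$, and $2,3,6,8,9,10$ if $N=21$. None lies in $S$, so the link of $0$ in $K$ is exactly this hexagon.

By translation, the map is an isomorphism on every vertex star, hence a covering. The lattice $\ker p$ acts by deck transformations, transitively on the fibre over $0$. So $K\cong\mathbb R^2/\ker p$. ∎

## 3. Proof of the theorem

**Step 1: the reflection group.** Take the open ball $\mathbb B\subset\mathbb R^d$ with centre $0$ and radius $\sqrt c$ as the Poincaré model of $\mathbb H^d$. Let $B_k$ be the open Euclidean ball with centre $x_k$ and radius
$$r=\sqrt{n-c}.$$
Let $\Sigma_k=\partial B_k$, and let $s_k$ be the inversion in $\Sigma_k$. Two spheres are orthogonal when the squared distance between their centres is the sum of their squared radii. So (1) and Lemma 1 give three facts.

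- Since $|x_k|^2=c+r^2$, the sphere $\Sigma_k$ is orthogonal to $\partial\mathbb B$. Thus $s_k$ is a reflection of $\mathbb H^d$.
- If $j-k\in S$, then $|x_j-x_k|^2=2r^2$, so $\Sigma_j$ and $\Sigma_k$ are orthogonal.
- If $j-k\notin S\cup\{0\}$, then $|x_j-x_k|^2>4r^2$, so $\overline{B_j}$ and $\overline{B_k}$ are disjoint.

The polyhedron $P=\mathbb B\setminus\bigcup_k B_k$ contains $0$ in its interior. Every $\Sigma_k$ is a wall of $P$: the balls are all equally far from $0$, so the point of $\Sigma_k$ nearest to $0$ lies in no other $\overline{B_j}$.

By Poincaré's theorem, $W=\langle s_k : k\in\mathbb Z/N\rangle$ is a discrete right-angled reflection group with fundamental domain $P$ and nerve $K$. In particular, $0$ has trivial stabilizer in $W$ and is the only point of its orbit in $P$.

**Step 2: convex cocompactness.** This is a special case of a criterion in [DH], but the direct argument is short. Let $\Lambda$ be the limit set of $W$. We claim that the Euclidean closure $\overline P$ misses $\Lambda$.

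Let $\xi\in\overline P\cap\partial\mathbb B$, and let $J=\{j:\xi\in\Sigma_j\}$, which may be empty. The spheres indexed by $J$ meet, so they are pairwise orthogonal. Their inversions therefore commute and generate a finite group $F$ fixing $\xi$. Choose an $F$-invariant neighbourhood $U$ of $\xi$ in $\overline{\mathbb B}$ that misses $\overline{B_k}$ for all $k\notin J$.

For $j\in J$, the inversion $s_j$ exchanges the two sides of $\Sigma_j$ and preserves the other balls indexed by $J$. Hence any $u\in U\cap\mathbb B$ is moved into $P$ by the product of those $s_j$ with $u\in B_j$. It follows that $U\cap(W\cdot0)$ lies in the finite set $F\cdot0$. Thus $\xi\notin\Lambda$, as claimed.

Let $C\subset\mathbb B$ be the closed hyperbolic convex hull of $\Lambda$. It is nonempty because $s_0s_2$ is loxodromic, and it accumulates on $\partial\mathbb B$ only at $\Lambda$. By the claim, $C\cap P$ is compact. Its $W$-translates cover $C$, so $W$ is convex cocompact.

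**Step 3: the limit set.** By the Švarc–Milnor lemma, $W$ is word hyperbolic with boundary $\Lambda$. Its nerve is a torus by Lemma 2. By Fischer's theorem, $\Lambda$ is the Pontryagin sphere.

**Step 4: two generators.** The rotation $\sigma$ is an isometry of $\mathbb B$, and $\sigma^ks_0\sigma^{-k}=s_k$. So $\Gamma=\langle\sigma,s_0\rangle$ contains $W$ as a normal subgroup. Since $\sigma$ fixes $0$, we have $W\cap\langle\sigma\rangle=1$, and therefore
$$\Gamma=W\rtimes\langle\sigma\rangle,\qquad[\Gamma:W]=N.$$
As the index is finite, $\Gamma$ is discrete, has limit set $\Lambda$, and acts cocompactly on $C$. ∎

## 4. Relation to the original examples

For $d=4$, the centres are the points $(e^{\pi ia/5},e^{\pi ib/3})$ with $a\equiv b\pmod2$, and $K$ is a ring of six pentagonal antiprisms. This was suggested by the torus of [DLMR1], which is a ring of ten. The 600-cell can be dropped because such a ring has only two kinds of edge. On a product of two circles, their lengths can be equalized by adjusting the ratio of the radii. For six antiprisms the required ratio is 1.

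For $d=6$, the unit normal to the wall $\Sigma_0$ in the hyperboloid model is $y=(x_0,\sqrt c)/r$. It is the unique unit vector $(\alpha,0,\alpha,0,\alpha,0,\beta)$ with $\alpha,\beta>0$ that is Lorentz-orthogonal to $\sigma y$. So $W$ and $\Gamma$ are exactly the groups $\Gamma^6$ and $\Gamma^6_2$ of [DLMR1, §4.3]. The supplementary results there on Zariski density, arithmeticity and Menger curve subgroups apply to them unchanged, and we do not reprove those.
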